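# Ext and Tor of artinian modules from one nondegenerate pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorems of Kubik, Leamer and Sather-Wagstaff on artinian and Matlis reflexive modules. The complexes computing $\operatorname{Ext}(A,L)$ and $\operatorname{Tor}(A,L^\vee)$ are paired nondegenerately, so their homology can be compared by taking orthogonal complements, as in linear algebra. The argument needs only one finite Bass number, and so also answers a question of those authors.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring, $S$ its completion, and $E$ the injective hull of $k$. Unadorned functors are over $R$. Put
$$X^\vee=\operatorname{Hom}_R(X,E),\qquad Y^*=\operatorname{Hom}_S(Y,E),$$
$$\mu^i(L)=\dim_k\operatorname{Ext}^i(k,L),\qquad \beta_i(L)=\dim_k\operatorname{Tor}_i(k,L).$$
A module $X$ is *(Matlis) reflexive* if the natural map $X\to X^{\vee\vee}$ is bijective. It is *minimax* if it has a noetherian submodule with artinian quotient.

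Parts (1)–(5) below are Theorems 1–5 of [KLS1]. Part (6) contains the remaining assertion of its abstract. All numbering refers to the arXiv version of October 2010.

**Main Theorem** (Kubik, Leamer, Sather-Wagstaff). *Let $A,A'$ be artinian, $N$ noetherian, $M,M'$ minimax, and $L$ an arbitrary $R$-module. Let $i\ge0$.*

1. *$\operatorname{Hom}(A,N)$ and $A\otimes A'$ have finite length.*
2. *If $\mu^i(L)<\infty$, then $\operatorname{Ext}^i(A,L)$ is noetherian over $S$. If $\beta_i(L)<\infty$, then $\operatorname{Tor}_i(A,L)$ is artinian.*
3. *$\operatorname{Ext}^i(A,A')\cong\operatorname{Ext}^i_S(A'^\vee,A^\vee)$, and $A'^\vee$ and $A^\vee$ are noetherian over $S$.*
4. *In either case of (2), if $R/(\operatorname{Ann}A+\operatorname{Ann}L)$ is complete, then the Ext or Tor module is reflexive.*
5. *If $M$ or $M'$ is reflexive, then $\operatorname{Ext}^i(M,M')^\vee\cong\operatorname{Tor}_i(M,M'^\vee)$.*
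6. *If $L$ is reflexive, then so are $\operatorname{Ext}^i(M,L)$, $\operatorname{Ext}^i(L,M)$ and $\operatorname{Tor}_i(M,L)$.*

### Previous work

The tensor product statement in (1) is due to Faith and Herbera [FH, Proposition 6.1]. Belshoff [B] proved (6) for two reflexive modules. The sequel [KLS2] treats non-local rings. The simplest complete proof that I know is the one in [KLS1], which uses three separate arguments for the later parts.

- For (3), it compares injective resolutions over $R$ and $S$. Local cohomology gives a homotopy equivalence of their torsion parts, which reduces the problem to the complete case (4.1–4.3).
- For (4)–(6), it quotes the classification of reflexive modules by Belshoff, Enochs and García Rozas [BEG].
- For (5), it computes Bass numbers of $L^{\vee\vee}/L$, resolves that module, and combines the result with reflexivity of Ext in a biduality diagram (4.4–4.7). It finishes with the five lemma (4.10).

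Krause [K] and Schenzel [Sch] give more recent accounts of reflexive modules themselves.

### What is new

We prove the following statement directly, by a computation of orthogonal complements, and deduce (2)–(6) from it.

**Theorem D.** *Let $A$ be artinian and $\mu^i(L)<\infty$. Then $\operatorname{Ext}^i(A,L)$ is a noetherian $S$-module, and evaluation gives an isomorphism*
$$\operatorname{Tor}_i(A,L^\vee)\xrightarrow{\ \cong\ }\operatorname{Ext}^i(A,L)^*.$$

This one computation replaces both chains 4.1–4.3 and 4.4–4.7. It needs no local cohomology, no comparison of injective resolutions, and no study of $L^{\vee\vee}/L$. Part (4) no longer needs [BEG], and the half of [BEG] needed for (5) and (6) is proved below.

The shorter proof also gives more. In [KLS1, Theorem 4.7] the isomorphism of Theorem D requires $\mu^{i-1}(L)$, $\mu^i(L)$ and $\mu^{i+1}(L)$ all to be finite. Question 4.8 there asks whether finiteness of $\mu^i(L)$ suffices. We show that it does; I know of no earlier answer.

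Some steps of [KLS1] were already short, and I keep them: the argument for (1), the use of a minimal resolution and adjunction in (2), and the reductions from minimax modules to noetherian and artinian ones. Section 5 adds an independent proof of (2) that uses neither duality nor minimal resolutions.

## 2. Textbook facts

These are the only inputs. For (T1) and (T2) see [Mat, §18] and [EJ, §§3.3–3.4].

**(T1) Matlis duality.** The module $E$ is an artinian injective cogenerator over both $R$ and $S$, and $E^\vee=S$. A module is artinian if and only if it embeds in some $E^n$, that is, if and only if its socle is essential and finite-dimensional. Artinian modules are $\mathfrak m$-torsion.

The functor $(-)^*$ interchanges noetherian and artinian $S$-modules, and $Y=Y^{**}$ for these. For such $Y$, write $\perp$ for orthogonal complements under $Y\times Y^*\to E$. Since $E$ is a cogenerator, $U^{\perp\perp}=U$ for every $S$-submodule $U$ of $Y$ or of $Y^*$.

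**(T2) Bass numbers.** If $J$ is a minimal injective resolution of $L$, then the $\mathfrak m$-torsion submodule of $J^i$ is a direct sum of $\mu^i(L)$ copies of $E$.

**(T3) Free resolutions.** Adjunction gives a natural isomorphism $\operatorname{Tor}_i(X,Y)^\vee\cong\operatorname{Ext}^i(X,Y^\vee)$.

If $N$ is noetherian, then $\operatorname{Ext}^i(N,Y)$ and $\operatorname{Tor}_i(N,Y)$ are subquotients of some $Y^n$, so they inherit either chain condition from $Y$. Taking $N=k$ and using long exact sequences shows that minimax modules have all $\mu^i$ and $\beta_i$ finite.

**(T4) Scalars.** Let $T$ be $\mathfrak m$-torsion, or be killed by an ideal $\mathfrak c$ with $R/\mathfrak c$ complete. In either case $T$ is a directed union of modules over rings of the form $R/\mathfrak a=S/\mathfrak aS$. Hence $T=S\otimes T$ is an $S$-module with the same submodules over $R$ and $S$. Every $R$-linear map from $T$ to an $S$-module is $S$-linear. In particular, the $S$-structure is unique and $T^\vee=T^*$.

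In the second case $\mathfrak c$ also kills $T^\vee$, so $T^{\vee\vee}=T^{**}$. By (T1), such a module $T$ is reflexive if it is noetherian or artinian.

## 3. The pairing

For a module $X$ and an injective module $I$, define
$$\operatorname{Hom}(X,I)\times(X\otimes I^\vee)\to E,\qquad \langle f,x\otimes\psi\rangle=\psi(f(x)).$$
Let $\theta_X\colon X\otimes I^\vee\to\operatorname{Hom}(X,I)^\vee$ be the map $p\mapsto\langle-,p\rangle$. This is the classical Hom-evaluation map. Its injectivity is studied in much greater generality in [AH, §8].

**Lemma 1.** *The map $\theta_X$ is bijective for noetherian $X$, and $I^\vee$ is flat. For every $X$ the pairing is nondegenerate: no nonzero element of either side is orthogonal to the whole other side.*

*Proof.* The source of $\theta_X$ is right exact in $X$, the target is exact in $X$, and $\theta_R$ is bijective. A finite presentation gives the first claim. It follows that $-\otimes I^\vee$ is exact on noetherian modules, so $I^\vee$ is flat.

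Any $p\in X\otimes I^\vee$ comes from $X_0\otimes I^\vee$ for some finitely generated $X_0\subseteq X$. The composite
$$X_0\otimes I^\vee\cong\operatorname{Hom}(X_0,I)^\vee\hookrightarrow\operatorname{Hom}(X,I)^\vee$$
is injective, so $\theta_X(p)=0$ forces $p=0$. On the other side, if $f(x)\neq0$, then $\psi(f(x))\ne0$ for some $\psi\in I^\vee$. ∎

Now let $J$ be a minimal injective resolution of $L$. By Lemma 1, $J^\vee$ is a flat resolution of $L^\vee$. Thus the complexes
$$C=\operatorname{Hom}(X,J),\qquad P=X\otimes J^\vee$$
compute $\operatorname{Ext}(X,L)$ and $\operatorname{Tor}(X,L^\vee)$. For every $j$ the modules $C^j$ and $P_j$ are paired nondegenerately. The differentials, taken without signs, satisfy
$$\langle df,p\rangle=\langle f,\partial p\rangle .$$
So $\theta_X$ is a chain map. It induces maps
$$\Theta^j_X\colon\operatorname{Tor}_j(X,L^\vee)\to\operatorname{Ext}^j(X,L)^\vee .$$

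**Proof of Theorem D.** Take $X=A$, and let $S$ act on $C$ and $P$ through $A$. The pairing is $S$-bilinear, because each map $\psi f\colon A\to E$ is $S$-linear by (T4).

Every map $A\to J^i$ lands in the $\mathfrak m$-torsion submodule. By (T2), $C^i\cong(A^*)^{\mu^i(L)}$. This module is noetherian over $S$, and so is its subquotient $\operatorname{Ext}^i(A,L)$.

Nondegeneracy in degree $i$ makes $P_i$ a submodule of $(C^i)^*$ with $P_i^\perp=0$. Hence $P_i=P_i^{\perp\perp}=(C^i)^*$.

Let $B\subseteq Z\subseteq C^i$ and $B'\subseteq Z'\subseteq P_i$ be the boundaries and cycles. For $p\in P_i$ and $f\in C^i$, nondegeneracy in degrees $i-1$ and $i+1$ gives
$$\partial p=0\iff\langle C^{i-1},\partial p\rangle=0\iff\langle B,p\rangle=0,$$
$$df=0\iff\langle df,P_{i+1}\rangle=0\iff\langle f,B'\rangle=0.$$
Thus $Z'=B^\perp$ and $Z=B'^\perp$. By (T1), the second equality gives $B'=Z^\perp$. Therefore
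$$\operatorname{Tor}_i(A,L^\vee)=Z'/B'=B^\perp/Z^\perp\cong(Z/B)^*=\operatorname{Ext}^i(A,L)^*.$$
The isomorphism restricts a functional to $Z$. It is onto because $E$ is injective over $S$. ∎

## 4. Proof of the Main Theorem

**Part (1).** Choose $t$ such that $D=\mathfrak m^tA$ satisfies $D=\mathfrak mD$. The module $A/D$ is artinian and killed by $\mathfrak m^t$, so it has finite length.

Every map $D\to N$ is zero by Nakayama's lemma. Also $D\otimes A'=0$, since $D=\mathfrak m^nD$ for all $n$ and $A'$ is $\mathfrak m$-torsion. Hence
$$\operatorname{Hom}(A,N)=\operatorname{Hom}(A/D,N),\qquad A\otimes A'=(A/D)\otimes A'.$$
By (T3) the first module is noetherian and the second is artinian. Both are killed by $\mathfrak m^t$, so both have finite length. ∎

**Part (2).** The Ext statement is part of Theorem D. Suppose $\beta_i(L)<\infty$, and put $T=\operatorname{Tor}_i(A,L)$, an $\mathfrak m$-torsion module. By (T3) and (T4), $\mu^i(L^\vee)=\beta_i(L)$ and $T^*\cong\operatorname{Ext}^i(A,L^\vee)$. This isomorphism is natural in $A$, hence $S$-linear. So $T^*$ is noetherian over $S$, and $T\subseteq T^{**}$ is artinian. ∎

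**Part (3).** We prove the isomorphism with $A'$ replaced by any $L$ such that $\mu^i(L)<\infty$. Let $F$ be a free resolution of $L^\vee$ over $S$. It is a flat resolution over $R$, and $A\otimes_RF=A\otimes_SF$ by (T4). Theorem D, Matlis duality and adjunction give
$$\operatorname{Ext}^i(A,L)\cong\operatorname{Tor}_i(A,L^\vee)^*\cong H_i(A\otimes_SF)^*\cong H^i\operatorname{Hom}_S(F,A^*)=\operatorname{Ext}^i_S(L^\vee,A^\vee).$$
The modules $A^\vee$ and $A'^\vee$ are noetherian over $S$ by (T1) and (T4). ∎

**Part (4).** The module is killed by $\operatorname{Ann}A+\operatorname{Ann}L$, and it is noetherian or artinian over $S$ by (2). Apply (T4). ∎

The last two parts use the following half of [BEG, Theorem 12]. The socle argument in its proof is the one in [K, §5], and is needed only for (6). The embedding of $R/\operatorname{Ann}N$ appears in [Sch, §2].

**Lemma 2.** *A reflexive module $M$ is minimax, and $R/\operatorname{Ann}M$ is complete.*

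*Proof.* The functor $X\mapsto X^{\vee\vee}/X$ is exact by the snake lemma. So reflexive modules are closed under submodules, quotients and extensions. They are closed under duals, since the dual of $X\to X^{\vee\vee}$ is left inverse to the biduality map of $X^\vee$. A reflexive $k$-vector space is finite-dimensional.

Suppose $M$ is not minimax, and let $N\subseteq M$ be noetherian. The socle of $M/N$ is finite-dimensional, so by (T1) it is not essential. Choose $x\in M\setminus N$ with $R\bar x\cap\operatorname{soc}(M/N)=0$, and put $N'=N+\mathfrak mx$. Then $\operatorname{soc}(M/N')$ contains
$$\operatorname{soc}(M/N)\oplus R\bar x/\mathfrak m\bar x\cong\operatorname{soc}(M/N)\oplus k .$$
Iterating gives a chain $N\subseteq N'\subseteq\cdots$ along which the socles of the quotients embed and grow strictly. Their direct limit is an infinite-dimensional vector space inside the quotient of $M$ by the union of the chain. This is a contradiction.

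So there is a noetherian $N\subseteq M$ with $A=M/N$ artinian. Put $\mathfrak a=\operatorname{Ann}N$ and $\mathfrak b=\operatorname{Ann}A$. A generating tuple of $N$ is an element of some $N^r$ with annihilator $\mathfrak a$. An embedding $A\hookrightarrow E^s$ is an element of $(A^\vee)^s$ with annihilator $\mathfrak b$. Hence $R/\mathfrak a$ and $R/\mathfrak b$ are reflexive.

The module $R/\mathfrak{ab}$ is an extension of $R/\mathfrak a$ by the finitely generated $R/\mathfrak b$-module $\mathfrak a/\mathfrak{ab}$. So it is reflexive, and so is its quotient $\bar R=R/\operatorname{Ann}M$. Lemma 1 with $I=E$ identifies the biduality map of $\bar R$ with $\bar R\to\bar R\otimes S$. Thus $\bar R$ is complete. ∎

**Part (5).** By Lemma 2 and (T3), it suffices to prove the following stronger statement.

*If $M$ is minimax, $R/(\operatorname{Ann}M+\operatorname{Ann}L)$ is complete, and $\mu^i(L)$ and $\mu^{i+1}(L)$ are finite, then $\Theta^i_M$ is bijective.*

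Choose an exact sequence $0\to N\to M\to A\to0$ with $N$ noetherian and $A$ artinian. Every $\Theta_N^j$ is bijective by Lemma 1. The ideal $\operatorname{Ann}M+\operatorname{Ann}L$ kills $\operatorname{Ext}^j(A,L)$, so $\operatorname{Ext}^j(A,L)^*=\operatorname{Ext}^j(A,L)^\vee$ by (T4). Theorem D therefore says that $\Theta^i_A$ and $\Theta^{i+1}_A$ are bijective.

Both $-\otimes J^\vee$ and $\operatorname{Hom}(-,J)^\vee$ are exact, so $\theta$ induces a map of long exact sequences. Apply the five lemma to its consecutive components
$$\Theta^{i+1}_A,\quad\Theta^i_N,\quad\Theta^i_M,\quad\Theta^i_A,\quad\Theta^{i-1}_N.\qquad∎$$

**Part (6).** By Lemma 2, it suffices to show that $\operatorname{Ext}^i(M,M')$ and $\operatorname{Tor}_i(M,M')$ are reflexive whenever $M,M'$ are minimax and $R/(\operatorname{Ann}M+\operatorname{Ann}M')$ is complete.

The completeness condition passes to submodules and quotients of $M$ and $M'$. By the long exact sequences, we may therefore assume that each of the two is noetherian or artinian. If $M$ is artinian, apply (4). If $M$ is noetherian, apply (T3) and (T4). ∎

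This completes the proof of the Main Theorem.

## 5. Two complements

### The question of Kubik, Leamer and Sather-Wagstaff

Question 4.8 of [KLS1] asks whether three conclusions hold when only $\mu^i(L)$ is assumed finite. One is the isomorphism of Theorem D. Here are the other two.

**Corollary.** *Let $A$ be artinian and $\mu^i(L)<\infty$. Then the natural map $\operatorname{Ext}^i(A,L)\to\operatorname{Ext}^i(A,L^{\vee\vee})$ is bijective. If $R/(\operatorname{Ann}A+\operatorname{Ann}L)$ is complete, then $\Theta^i_A$ is bijective.*

*Proof.* The complex $J^{\vee\vee}$ is the dual of a flat resolution, so it is an injective resolution of $L^{\vee\vee}$. Adjunction identifies $\operatorname{Hom}(A,J^{\vee\vee})$ with $P^\vee=P^*$. The first map is then the map $H^i(C)\to H_i(P)^*$ given by the pairing. It is bijective by Theorem D and (T1). The second assertion follows from Theorem D and (T4). ∎

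### Part (2) without duality

Part (2) also follows from the long exact sequence and the socle criterion for artinian modules. The two final steps below are modelled on Melkersson's artinianness criterion [Mel, Theorem 1.3] and on the complete form of Nakayama's lemma.

Let $G$ be $\operatorname{Tor}_i(-,L)$ or $\operatorname{Ext}^i(-,L)$, with $G(k)$ finite-dimensional. Call an artinian module $A$ *good* if $G(A)$ is artinian (for Tor) or noetherian over $S$ (for Ext). The module $k$ is good, and extensions of good modules are good.

Suppose a bad module exists. Choose one with maximal annihilator, and let $A$ be a minimal bad submodule of it. Finite-dimensional vector spaces are good, so $xA\ne0$ for some $x\in\mathfrak m$. The modules $A/xA$ and $K=(0:_Ax)$ have larger annihilators than $A$, so they are good. Hence $xA$ is bad, and $xA=A$ by minimality. Apply $G$ to
$$0\to K\to A\xrightarrow{x}A\to0 .$$

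For Tor, $G(K)$ maps onto $(0:_{G(A)}x)$, which contains the socle of $G(A)$. So the $\mathfrak m$-torsion module $G(A)$ has finite-dimensional socle, and is artinian.

For Ext, $G(A)/xG(A)$ embeds in $G(K)$. It is therefore generated over $S$ by the classes of finitely many cocycles $z_j\colon A\to J^i$, where $J$ is any injective resolution of $L$. Starting from a cocycle $f_0$, write recursively
$$f_n=\sum_js_{nj}z_j+dg_n+xf_{n+1},$$
with $s_{nj}\in S$ and $f_{n+1}$ a cocycle. Then
$$f_0=\sum_j\Big(\sum_nx^ns_{nj}\Big)z_j+d\Big(\sum_nx^ng_n\Big).$$
Indeed, the coefficients converge in $S$. Each element of $A$ is killed by a power of $x$, so on that element the identity is a finite telescoping sum. Thus the $z_j$ generate $G(A)$ over $S$.

In both cases $A$ is good, a contradiction. ∎
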